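\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}

\begin{document}
\title{Trilinear forms and Horn's problem\\ for local division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra of odd prime degree over a non-archimedean local field. We determine which triples of irreducible representations of $D^{\times}$ carry an invariant trilinear form, in every residue characteristic. In arbitrary odd degree, we do the same for triples of positive minimal levels whose deepest member is of Carayol type. We also solve the corresponding cases of Horn's problem on sums of conjugacy classes in $D$.
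\end{abstract}

\section*{Introduction}
Let $D$ be a central division algebra of degree $n$ over a non-archimedean local field $K$, and put $G=D^{\times}$. The group $G$ is the inner form of $\mathit{GL}_n(K)$ that is compact modulo center, and its irreducible smooth representations are finite-dimensional. A basic problem is to decide which of them occur in the tensor product of two others. Equivalently, one asks when a triple product $\pi_1\otimes\pi_2\otimes\pi_3$ has a non-zero invariant vector.

For the compact unitary groups, this question is closely tied to Horn's problem on the eigenvalues of a sum of two Hermitian matrices, and both are answered in \cite{Kl} and \cite{KT}. For $D^{\times}$ with $n=2$, the answer is due to Prasad (\cite{Pr1}, \cite{Pr2}): if the central characters have trivial product, an invariant vector exists exactly when the root number of the triple product is $-1$. For $n\geq 3$, the irreducible representations have been constructed (cf.~\cite{Co}, \cite{Ca}, \cite{Br}), but to our knowledge no criterion for the existence of a trilinear form has been given.

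In this paper, we settle the problem for all odd prime degrees, including the wild case where $n$ is the residue characteristic. Let $U^m$ $(m\geq 0)$ be the unit filtration of $G$. For an irreducible representation $\pi$, let $d(\pi)$ be the least $d\geq0$ such that $U^{d+1}$ acts trivially on some character twist of $\pi$. We say that $\pi$ is of Carayol type if $d(\pi)$ is prime to $n$.

\begin{introthm}
Assume that $n$ is an odd prime. Let $\pi_1,\pi_2,\pi_3$ be irreducible representations of $G$ of dimension greater than one, with $d(\pi_1)\geq d(\pi_2)\geq d(\pi_3)=d$. Then $\pi_1\otimes\pi_2\otimes\pi_3$ has a non-zero $G$-fixed vector if and only if it has a non-zero vector fixed by
\[
 \begin{cases}
 K^{\times}U^{d+1} & \text{if some $\pi_i$ is of Carayol type},\\
 K^{\times}U^{d} & \text{otherwise}.
 \end{cases}
\]
\end{introthm}

Thus nothing like Prasad's sign survives in odd prime degree. For example, suppose that $\tau$ has level $d(\tau)=d$, that $\dim\tau>1$, and that $\pi$ is of Carayol type with $d(\pi)>d$. Then $\pi\otimes\tau$ contains every irreducible representation that has the right central character and shares a constituent with $\pi$ on $U^{d+1}$.

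The first criterion also holds for every odd $n$ if $\pi_1$ is of Carayol type and $d\geq1$, and for every $n\geq3$ if all three representations are of Carayol type. We do not treat the remaining triples in composite degree, and we compute the multiplicities only in some cases (cf.~Remark \ref{mult}).

The proof does not use the classification of the representations. We make a vector invariant under one more step of the filtration at a time, by acting on a single tensor factor. The commutator identity behind this is standard in the Clifford theory of these groups (cf.~\cite{BF}, \cite{Ca}). The work lies in putting two of the factors in a relative position in which the identity removes every obstruction.

In Section \ref{Lead}, we define two such positions and show that they can be reached. In Section \ref{Lift}, we lift invariant vectors along the filtration. In Section \ref{Tri}, we prove the criteria for trilinear forms in Theorem \ref{Carayol} and Theorem \ref{prime}. In Section \ref{Horn}, we treat Horn's problem.

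\section*{Notation}
We assume $n\geq3$. Let $\varpi$ be a uniformizer of $K$, let $k$ be the residue field, and put $q=|k|$. We write $k_g$ for the extension of $k$ of degree $g$, and $\Tr$, $\Nr$ for the trace and the norm of $k_n/k$. We fix an unramified subfield $K_n\subset D$ of degree $n$ and an element $\Pi\in D$ with $\Pi^n=\varpi$ which acts on $K_n$ by a generator $\sigma$ of its Galois group. Let $v$ be the valuation of $D$ with $v(\Pi)=1$, and let $\fp$ be the maximal ideal of the maximal order $\mathcal{O}_D$. We put $U^0=\mathcal{O}_D^{\times}$ and $U^m=1+\fp^m$ for $m\geq1$. We write $[x,y]=xy-yx$.

We fix a character $\psi$ of $K$ that is trivial on $\varpi\mathcal{O}_K$ but not on $\mathcal{O}_K$, and put $\psi_D=\psi\circ\Trd$. The pairing $\psi_D(xy)$ identifies $D$ with its dual, and the annihilator of $\fp^r$ is $\fp^{1-r}$. All representations are smooth and complex.

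\section{Leading terms}\label{Lead}
In this section, we study relative positions of two elements of $D$ to first and second order.

We consider the graded algebra
\[
 \sD=\bigoplus_{i\in\bZ}\sD_i,\qquad \sD_i=\fp^i/\fp^{i+1}=k_n\Pi^i .
\]
Its center is $\sK=k[\varpi^{\pm1}]$. The leading term of $x\in G$ is its image in $\sD_{v(x)}$. The group $G$ acts on $\sD$ by conjugation, through leading terms. The spaces $\sD_i$ and $\sD_{-i}$ are dual under $\psi_D(xy)$. Let $\sD_i^0\subset\sD_i$ be the annihilator of $\sK\cap\sD_{-i}$. It equals $\sD_i$ if $n\nmid i$, and $(\ker\Tr)\varpi^{i/n}$ if $n\mid i$.

\begin{lemma}\label{ram}
Let $a\in\sD_j$ be non-zero, with $j$ prime to $n$.
\begin{enumerate}
\item The centralizer of $a$ in $\sD$ is $\sE=\sK[a]$, and each $\sE_i=\sE\cap\sD_i$ has dimension one over $k$.
\end{enumerate}
Let $e\in\sE_i$ be non-zero, and let $t\in k_n^{\times}$.
\begin{enumerate}
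\setcounter{enumi}{1}
\item We have $[a,\sD]\cap\sD_i=(\ker\Tr)e$. This equals $\sD_i^0$ if $n\mid i$.
\item The common centralizer of $a$ and $te$ is the sum of the $\sE_r$ with $r$ divisible by $[k(t):k]$.
\item Put $g=\gcd(i,n)$. The $U^0$-conjugates of $te$ are the elements $t'e$ with $\Nr_{k_n/k_g}(t')=\Nr_{k_n/k_g}(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\sD_r$ contains a monomial $e_r$ in $a$ and $\varpi^{\pm1}$, and $\sD_r=k_ne_r$. Conjugation by $e_r$ acts on $k_n$ as $\sigma^r$. We have $[a,se_r]=(\sigma^j(s)-s)ae_r$ for $s\in k_n$, and $\sigma^j$ generates the Galois group of $k_n/k$. This gives 1 and 2. The element $e_r$ commutes with $te$ exactly when $\sigma^r(t)=t$, which gives 3. Conjugation by $s\in k_n^{\times}$ multiplies $te$ by $s/\sigma^i(s)$, so 4 follows from Hilbert's Theorem 90.
\end{proof}

For prime elements, this description of the conjugates by a fiber of the norm is the one that produces Kloosterman sums in the character formula of \cite{IT}.

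\begin{definition}
\begin{enumerate}
\item A pair $(a,c)$ of homogeneous elements of $\sD$ is \emph{transversal} if its common centralizer is $\sK$.
\item A pair $(A,C)$ of elements of $G$ is \emph{separated} if every $z\in G$ satisfying
\begin{equation}\label{stab}
 zAz^{-1}\in AU^2,\qquad zCz^{-1}\in CU^2
\end{equation}
belongs to $K^{\times}U^2$.
\end{enumerate}
\end{definition}

The stabilizer in $G$ of a transversal pair is $K^{\times}U^1$. Whether $(A,C)$ is separated depends only on $AU^2$ and $CU^2$.

\begin{lemma}\label{dual}
Let $y\in\sD_i^0$.
\begin{enumerate}
\item If $(a,c)$ is transversal, then $y\in[a,\sD]+[c,\sD]$.
\item If $(A,C)$ is separated, there are $X_1\in\fp^{i-1-v(A)}$ and $X_3\in\fp^{i-1-v(C)}$ such that $[X_1,A]+[X_3,C]$ lies in $\fp^i$ and has image $y$ in $\sD_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\psi_D([x,a]z)=\psi_D(x[a,z])$. Hence the annihilator in $\sD_{-i}$ of the degree $i$ part of $[a,\sD]+[c,\sD]$ consists of the elements commuting with $a$ and $c$. This shows 1.

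For 2, let $z$ annihilate the lattice
\[
 L=[\fp^{i-1-v(A)},A]+[\fp^{i-1-v(C)},C]+\fp^{i+1}.
\]
Then $z\in\fp^{-i}$, $[A,z]\in\fp^{v(A)-i+2}$ and $[C,z]\in\fp^{v(C)-i+2}$. If $v(z)=-i$, then $z$ satisfies \eqref{stab}, and so $z\in K^{\times}U^2$. Thus in all cases the image of $z$ in $\sD_{-i}$ is central, and $z$ annihilates every lift of $y$. By duality, these lifts belong to $L$.
\end{proof}

The next lemma is proved by the usual count with Gauss and Jacobi sums (cf.~\cite{Ka} for sharper estimates with prescribed trace and norm). We give the details because we need it for every $q$.

\begin{lemma}\label{finite}
In each of the following cases, there is $t\in k_n$ with $k(t)=k_n$ satisfying the two equations.
\begin{enumerate}
\item $\Nr(t)=\alpha$ and $\Nr(1+t)=\beta$, where $\alpha,\beta\in k^{\times}$.
\item $\Nr_{k_n/k_g}(t)=\alpha$ and $\Tr(t)=\beta$, where $g$ is a proper divisor of $n$, $\alpha\in k_g^{\times}$, $\beta\in k$, and either $g=1$ or $n$ is odd.
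\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $n=3$. The conditions on the characteristic polynomial of $t$ define a pencil of $q$ monic cubics. It has the form $f_0(X)+\lambda X(X+1)$ in case 1 and $f_0(X)+\lambda X$ in case 2, with $\lambda\in k$. No member vanishes at $0$, and each element of $k^{\times}$ is a root of at most one member. Hence some member is irreducible.

Suppose that $n\geq4$. Let $T_1$ and $T_2$ be the numbers of all solutions $t\in k_n$ in the two cases. We detect the equations by characters. Since non-trivial Jacobi and Gauss sums over $k_n$ have absolute value at most $q^{n/2}$, we obtain
\begin{align*}
 (q-1)^2\,T_1&\geq q^n-2-q(q-2)q^{n/2},\\
 q(q^g-1)\,T_2&\geq q^n-q-(q-1)(q^g-2)q^{n/2}.
\end{align*}
If $n=4$, these give $T_1\geq 2(q^2+q+1)/(q-1)$ and $T_2\geq3q+1$. Both exceed $2(q+1)$, which bounds the number of $t\in k_2$ with $\Nr(t)=\alpha$.

If $n\geq5$, and $g=1$ in case 2, then $T_1$ and $T_2$ are at least
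\[
 \frac{q^{n-1}-1}{q-1}-q^{n/2}\geq 1+q+\cdots+q^{n-3}.
\]
This exceeds the number of elements in proper intermediate fields, because $\lfloor n/2\rfloor\leq n-3$.

Finally, let $n$ be odd and $g>1$. Then $n\geq9$ and $g\leq n/3$, so
\[
 T_2\geq q^{2n/3-1}-(1-q^{-1})q^{n/2}\geq q^{2n/3-2}\geq q^{n/3+1}.
\]
Fewer than $q^{n/3+1}$ elements lie in proper intermediate fields.
\end{proof}

\begin{lemma}\label{trans}
Let $a\in\sD_j$ be non-zero, with $j$ prime to $n$.
\begin{enumerate}
\item Any non-zero $b,c\in\sD_j$ have conjugates $b',c'$ such that $a+b'+c'=0$ and $(a,c')$ is transversal.
\item Assume that $n\nmid i$, and that $n$ is odd or $i$ is prime to $n$. Let $c,y\in\sD_i$ with $c\neq0$. Then $c$ has a conjugate $c'$ such that $y+c'\in[a,\sD]$ and $(a,c')$ is transversal.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, we put $b'=ta$ and $c'=-(1+t)a$. By Lemma \ref{ram}.4, these are conjugate to $b$ and $c$ if $\Nr(t)$ and $\Nr(1+t)$ take certain non-zero values. For 2, we put $c'=te$ with $e\in\sE_i\setminus\{0\}$. By Lemma \ref{ram}.2 and Lemma \ref{ram}.4, it suffices to prescribe $\Tr(t)$ and $\Nr_{k_n/k_g}(t)$, where $g=\gcd(i,n)$. In both cases Lemma \ref{finite} gives a solution with $k(t)=k_n$, and Lemma \ref{ram}.3 shows that $(a,c')$ is transversal.
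\end{proof}

A homogeneous element of degree divisible by $n$ has at most $n$ conjugates, and transversality may then be impossible. If $c=t\varpi^l$ with $t\in k_n$, we have
\begin{equation}\label{adc}
 [s\Pi^r,c]=s(\sigma^r(t)-t)\varpi^l\Pi^r\qquad(s\in k_n).
\end{equation}
Assume that $c$ is not central. Then $X\mapsto[X,c]$ is a bijection $\sD_r\to\sD_{r+nl}$ for $r=1,2$ if $n$ is odd, and for all $r\notin n\bZ$ if $n$ is prime.

\begin{lemma}\label{sep1}
Assume that $n$ is odd. Let $A,C\in G$ have non-central leading terms $a,c$, with $v(A)$ prime to $n$ and $n\mid v(C)$. Then there is $y\in\fp^{v(C)+1}$, whose image in $\sD_{v(C)+1}$ lies in $[a,\sD]$, such that $(A,C+y)$ is separated.
\end{lemma}
\begin{proof}
For $y\in\fp^{v(C)+1}$, let $S_y$ be the group of elements satisfying \eqref{stab} for $(A,C+y)$. It contains $K^{\times}U^2$. Suppose that $z\in S_y$ and $n\mid v(z)$. By Lemma \ref{ram}.1, we have $z\in K^{\times}(1+X)$ with $X\in\fp$. The image of $X$ in $\sD_1$ commutes with $c$, so $X\in\fp^2$ by \eqref{adc}. Therefore, if $(A,C+y)$ is not separated, then $v(S_y)$ strictly contains $n\bZ$, and so contains $n/\ell$ for a prime $\ell\mid n$. In this case we say that $y$ is $\ell$-bad. By Lemma \ref{ram}.3, this forces $n/\ell>1$. So we may assume that $n\geq9$.

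We fix $\ell$, and $z_0\in K[A]$ of valuation $n/\ell$. An element of $S_y$ of this valuation has the form $\lambda z_0(1+X)$, with $\lambda\in K^{\times}$ and $X\in\fp$. The condition on $A$ says that the image of $X$ lies in $\sE_1$. The condition on $C+y$ says that
\[
 z_0^{-1}(C+y)z_0\equiv C+y+[X,C]\mod\fp^{v(C)+2}.
\]
Hence the difference $u\in\sD_{v(C)+1}$ of two $\ell$-bad classes satisfies $z_0^{-1}uz_0-u\in[\sE_1,c]$. The space $[\sE_1,c]$ has dimension one, and the kernel of $u\mapsto z_0^{-1}uz_0-u$ has dimension $n/\ell$. So there are at most $q^{n/\ell+1}$ classes that are $\ell$-bad. Summing over $\ell$, we get fewer than $q^{n/3+2}\leq q^{n-1}$ classes. On the other hand, $[a,\sD]\cap\sD_{v(C)+1}$ has $q^{n-1}$ elements.
\end{proof}

Assume that $n$ is an odd prime. Let $A\in G$ have a non-central leading term $a$, with $n\mid v(A)$. We lift $a$ to $\tilde a\in K_n$. By \eqref{adc}, there is a unique $P(A)\in\sD_1$ such that
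\[
 A\equiv\tilde a+[P(A),\tilde a]\mod\fp^{v(A)+2}.
\]
It depends only on $AU^2$. For $z=(1+X)e$ with $X\in\fp$ and $e\in K_n^{\times}$, we have
\begin{equation}\label{Pconj}
 P(zAz^{-1})=X+eP(A)e^{-1}\quad\text{in }\sD_1.
\end{equation}

\begin{lemma}\label{sep2}
Assume that $n$ is an odd prime. Let $A,C\in G$ have non-central leading terms and valuations divisible by $n$. If $P(A)\neq P(C)$, then $(A,C)$ is separated.
\end{lemma}
\begin{proof}
Let $z$ satisfy \eqref{stab}. Then $n\mid v(z)$ by \eqref{adc}, so $z=(1+X)e$ as above. Applying \eqref{Pconj} to $A$ and $C$, we see that $e$ commutes with the non-zero element $P(A)-P(C)$ of $\sD_1$. Hence $e\in K^{\times}U^n$. Then \eqref{Pconj} gives $X\in\fp^2$.
\end{proof}

\section{Lifting of invariant vectors}\label{Lift}
In this section, we show that a vector fixed by a deep subgroup gives rise to a $G$-fixed vector, provided that it lies over a transversal or separated pair.

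For $m\geq1$, the characters of $U^m/U^{m+1}$ are
\[
 \psi_y(1+Y)=\psi_D(yY)\qquad(y\in\sD_{-m}).
\]
The level of an irreducible representation $\pi$ of $G$ is the least $d\geq0$ such that $U^{d+1}$ acts trivially. We say that $\pi$ is \emph{minimal} if its level is $d(\pi)$. If $\pi$ has level $d\geq1$, then $\pi=\bigoplus_a\pi^a$, where $U^d$ acts on $\pi^a$ by $\psi_a$ and $a$ runs through one $G$-orbit in $\sD_{-d}\setminus\{0\}$. Each $\pi^a$ is stable under $U^1$.

The character $\psi_a$ extends to a character of $G$ if and only if $a$ is central. Indeed, necessity is clear, and sufficiency follows from the congruence $\Nrd(1+Y)\equiv1+\Trd(Y)$ modulo $\varpi^{l+1}$ for $Y\in\fp^{nl}$ and $l\geq1$. Hence $\pi$ is minimal if and only if $a$ is not central.

If $d\geq3$, then $U^{d-1}/U^{d+1}$ is abelian, with characters $\psi_A(1+Y)=\psi_D(AY)$ for $A\in\fp^{-d}/\fp^{2-d}$. This refines the decomposition into eigenspaces $\pi^A$, which are stable under $U^2$. We have $g\pi^a=\pi^{gag^{-1}}$ and $g\pi^A=\pi^{gAg^{-1}}$ for $g\in G$.

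In the rest of this section, $\pi_1,\pi_2,\pi_3$ are irreducible, $\pi_1$ and $\pi_3$ are minimal of levels $d_1\geq d\geq1$, and $K^{\times}$ acts trivially on $V=\pi_1\otimes\pi_2\otimes\pi_3$. We put
\[
 V(a,c)=\pi_1^a\otimes\pi_2\otimes\pi_3^c,\qquad
 V(A,C)=\pi_1^A\otimes\pi_2\otimes\pi_3^C,
\]
the latter when $d\geq3$. We write $\pi_i(x)$ for the action of $x$ on the $i$-th factor alone. A vector of $V$ has \emph{weight} $y\in\sD_{-m}$ if $U^m$, acting diagonally, multiplies it by $\psi_y$. Since $K^{\times}$ acts trivially, the weight of a non-zero vector belongs to $\sD_{-m}^0$.

\begin{lemma}\label{shift}
Let $w\in V(a,c)$ have weight $y\in\sD_{-m}$, where $m\geq1$.
\begin{enumerate}
\item If $m<d_1$ and $X\in\fp^{d_1-m}$, then $\pi_1(1+X)w\in V(a,c)$ has weight $y+[X,a]$.
\item If $m<d$ and $X\in\fp^{d-m}$, then $\pi_3(1+X)w\in V(a,c)$ has weight $y+[X,c]$.
\end{enumerate}
\end{lemma}
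\begin{proof}
For $x=1+X$ and $u=1+Y\in U^m$, we have
\begin{equation}\label{comm}
 ux=x\,\bigl(1+x^{-1}[Y,X]u^{-1}\bigr)\,u.
\end{equation}
In case 2, the middle factor lies in $U^d$. It acts on $\pi_3^c$ by the scalar $\psi_D(c[Y,X])=\psi_D([X,c]Y)$. Case 1 is the same.
\end{proof}

\begin{proposition}\label{lift1}
Let $(a,c)$ be transversal, and let $W$ be the $G$-span of $V(a,c)$. Then
\[
 \dim W^G=\frac{\dim V(a,c)^{U^d}}{[K^{\times}U^1:K^{\times}U^d]}.
\]
In particular, $V^G\neq0$ if $V(a,c)^{U^d}\neq0$.
\end{proposition}
\begin{proof}
Let $1\leq m<d$. The space $V(a,c)^{U^{m+1}}$ is the sum of its weight spaces for the weights in $\sD_{-m}^0$. By Lemma \ref{dual}.1 and Lemma \ref{shift}, any two of them are carried to each other by an invertible operator. Hence
\[
 \dim V(a,c)^{U^{m+1}}=|\sD_{-m}^0|\cdot\dim V(a,c)^{U^m},
\]
and we have $|\sD_{-m}^0|=[K^{\times}U^m:K^{\times}U^{m+1}]$. Since the stabilizer of $(a,c)$ is $K^{\times}U^1$, the representation $W$ is induced from the representation $V(a,c)$ of this group. Thus $W^G\simeq V(a,c)^{U^1}$.
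\end{proof}

\begin{proposition}\label{lift2}
Assume that $n$ is odd and $n\mid d$.
\begin{enumerate}
\item If $V(a,c)^{U^d}\neq0$, then $V(A,C)^{U^{d-1}}\neq0$ for some $A,C$ with leading terms $a,c$.
\item If $V(A,C)^{U^{d-1}}\neq0$ for a separated pair $(A,C)$, then $V^G\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For 1, we take a non-zero vector in $V(a,c)^{U^d}$ with a weight in $\sD_{1-d}$. By \eqref{adc} for $r=1$ and Lemma \ref{shift}.2, we can make its weight zero. The spaces $V(A,C)$ are stable under $U^{d-1}\subset U^2$, so one of them contains a non-zero $U^{d-1}$-fixed vector.

For 2, we show that $V(A,C)^{U^m}\neq0$ for $2\leq m\leq d-1$ by descending induction. Let $2\leq m\leq d-2$, and let $w\in V(A,C)^{U^{m+1}}$ be a non-zero vector of weight $y\in\sD_{-m}^0$. If $m=d-2$, then by \eqref{adc} for $r=2$ there is $X\in\fp^2$ such that $\pi_3(1+X)w$ has weight zero. This vector lies in $V(A,C)$.

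Suppose that $m\leq d-3$. By Lemma \ref{dual}.2, there are $X_1\in\fp^{d_1-m-1}$ and $X_3\in\fp^{d-m-1}$ such that $[X_1,A]+[X_3,C]$ is a lift of $-y$. Both lie in $\fp^2$, so
\[
 w'=\pi_1(1+X_1)\pi_3(1+X_3)w\in V(A,C).
\]
Let $u=1+Y\in U^m$. For $X=X_3$, the middle factor in \eqref{comm} lies in $U^{d-1}$. It acts on $\pi_3^C$ by
\[
 \psi_D\bigl(Cx^{-1}[Y,X_3]u^{-1}\bigr)=\psi_D\bigl([X_3,C]Y\bigr),
\]
because $x,u\in U^2$ and $C[Y,X_3]\in\fp^{-1}$. The same holds for $X_1$ and $A$. Hence $u$ multiplies $w'$ by $\psi_y(u)\,\psi_D\bigl(([X_1,A]+[X_3,C])Y\bigr)=1$.

We have obtained a non-zero $w\in V(A,C)^{K^{\times}U^2}$. Since $(A,C)$ is separated, the vectors $gw$ for $g\in G/K^{\times}U^2$ lie in distinct summands $V(gAg^{-1},gCg^{-1})$. Their sum is a non-zero $G$-fixed vector.
\end{proof}

\section{Existence of trilinear forms}\label{Tri}
In this section, $\pi_1,\pi_2,\pi_3$ are irreducible representations of $G$, and we put
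\[
 V=\pi_1\otimes\pi_2\otimes\pi_3,\qquad d_1=d(\pi_1)\geq d(\pi_2)\geq d(\pi_3)=d.
\]
Moving character twists to $\pi_2$ changes neither $V$ nor these integers. In the proofs we therefore assume that $\pi_1$ and $\pi_3$ are minimal. Then
\begin{equation}\label{deep}
 V^{U^{d+1}}=(\pi_1\otimes\pi_2)^{U^{d+1}}\otimes\pi_3.
\end{equation}

\begin{theorem}\label{Carayol}
Assume that $\pi_1$ is of Carayol type and $d\geq1$. Assume further that $n$ is odd or that $\pi_3$ is of Carayol type. Then $V^G\neq0$ if and only if $V^{K^{\times}U^{d+1}}\neq0$.
\end{theorem}
\begin{proof}
Suppose that $V^{K^{\times}U^{d+1}}\neq0$. Then $K^{\times}$ acts trivially on $V$.

First, let $d_1=d$. By \eqref{deep}, the group $U^{d+1}$ acts trivially on $\pi_2$, so all three representations have level $d$. By Lemma \ref{trans}.1, there is a non-zero summand $\pi_1^a\otimes\pi_2^b\otimes\pi_3^c$ with $a+b+c=0$ and $(a,c)$ transversal. It is fixed by $U^d$, and Proposition \ref{lift1} applies.

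Now let $d_1>d$. By \eqref{deep}, there are $a$ and a non-zero $w\in\pi_1^a\otimes\pi_2$ on which $U^d$ acts by $\psi_y$ for some $y\in\sD_{-d}$. The vectors in $w\otimes\pi_3^c$ have weight $y+c$.

Suppose that $n\nmid d$. By Lemma \ref{trans}.2, we can choose $c$ in the orbit attached to $\pi_3$ so that $y+c\in[a,\sD]$ and $(a,c)$ is transversal. Lemma \ref{shift}.1 gives $V(a,c)^{U^d}\neq0$, and Proposition \ref{lift1} applies.

Suppose that $n\mid d$, so that $n$ is odd. We take any $c$ with $\pi_3^c\neq0$. The weight $y+c$ lies in $\sD_{-d}^0$, which is contained in $[a,\sD]$ by Lemma \ref{ram}.2. Hence $V(a,c)^{U^d}\neq0$ again. By Proposition \ref{lift2}.1, there is a non-zero $w'\in V(A,C)^{U^{d-1}}$. By Lemma \ref{sep1}, we take $y'\in\fp^{1-d}$ with image in $[a,\sD]$ such that $(A,C+y')$ is separated. We choose $X_3\in\fp$ and $X_1\in\fp^{d_1-d+1}\subset\fp^2$ with
\[
 [X_3,c]=y'=-[X_1,a]\quad\text{in }\sD_{1-d}.
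\]
The vector $\pi_1(1+X_1)\pi_3(1+X_3)w'$ lies in $V(A,C+y')$, and it is fixed by $U^{d-1}$ by Lemma \ref{shift}. We conclude by Proposition \ref{lift2}.2.
\end{proof}

If one of the $\pi_i$ is a character, then Schur's lemma decides whether $V^G\neq0$. The following theorem covers all other triples in odd prime degree.

\begin{theorem}\label{prime}
Assume that $n$ is an odd prime and that $\dim\pi_i>1$ for all $i$.
\begin{enumerate}
\item If some $\pi_i$ is of Carayol type, then $V^G\neq0$ if and only if $V^{K^{\times}U^{d+1}}\neq0$.
\item Otherwise, $V^G\neq0$ if and only if $V^{K^{\times}U^{d}}\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are clearly necessary, and we assume them. In both cases $K^{\times}$ acts trivially on $V$, and \eqref{deep} is non-zero. We claim that
\begin{equation}\label{equal}
 d(\pi_2)=d_1.
\end{equation}
This is clear if $d_1=d$. If $d_1>d$, then $\pi_2$ contains the character $\psi_{-a}$ of $U^{d_1}$ for some $a$ with $\pi_1^a\neq0$. Since $a$ is not central, \eqref{equal} follows. Thus in case 1, either $\pi_1$ or $\pi_3$ is of Carayol type.

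Suppose that $d=0$. The subgroup $K^{\times}U^0/U^1$ of $G/U^1$ is abelian and normal of prime index. Hence $\pi_3$ is induced from any character $\theta$ of $K^{\times}U^0$ that it contains, and
\[
 V^G\simeq(\pi_1\otimes\pi_2\otimes\theta)^{K^{\times}U^0}.
\]
This proves 2. In case 1, the representation $\pi_1$ is of Carayol type. By Lemma \ref{ram}.1, the group $K^{\times}U^0/K^{\times}U^1$ permutes freely the summands $(\pi_1^a\otimes\pi_2)^{U^1}\otimes\theta$. One of them is non-zero, so averaging gives a non-zero fixed vector.

From now on, let $d\geq1$. We prove 1. By Theorem \ref{Carayol}, we may assume that $n\mid d_1$ and $n\nmid d$. Then $d_1>d$. Some $V(a,c)$ contains a non-zero vector with a weight in $\sD_{-d}$. By \eqref{adc} applied to $a$, and Lemma \ref{shift}.1, we can make this weight zero. The pair $(a,c)$ is transversal by Lemma \ref{ram}.3 applied to $c$. Hence $V^G\neq0$ by Proposition \ref{lift1}.

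We prove 2. Here $n$ divides $d_1$ and $d$. By Proposition \ref{lift2}.1, there is a non-zero $w\in V(A,C)^{U^{d-1}}$. If $P(A)\neq P(C)$, we conclude by Lemma \ref{sep2} and Proposition \ref{lift2}.2. Suppose that $P(A)=P(C)$, and let $a,c$ be the leading terms. We take $X_3=\Pi$. By \eqref{adc}, there is $X_1\in\fp^{d_1-d+1}$ such that
\[
 [X_1,a]+[X_3,c]=0\quad\text{in }\sD_{1-d}.
\]
The vector $\pi_1(1+X_1)\pi_3(1+X_3)w$ is fixed by $U^{d-1}$. By \eqref{Pconj}, it lies in a summand $V(A',C')$ such that $P(C')-P(A')$ is the image of $X_3-X_1$ in $\sD_1$. It suffices to show that this image is non-zero.

This is clear if $d_1>d$. If $d_1=d$ and the image is zero, then $[\Pi,a+c]=0$, so $a+c$ is central. Since $w$ is fixed by $U^d$, the representation $\pi_2$ contains $\psi_{-a-c}$. Then a twist of $\pi_2$ is trivial on $U^d$, which contradicts $d(\pi_2)=d$.
\end{proof}

We write $\omega_{\pi}$ for the central character of $\pi$.

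\begin{corollary}
Assume that $n$ is an odd prime. Let $\pi$ and $\tau$ be irreducible of dimension greater than one, with $\tau$ minimal of level $d<d(\pi)$. An irreducible representation $\pi'$ occurs in $\pi\otimes\tau$ if and only if $\omega_{\pi'}=\omega_{\pi}\omega_{\tau}$ and the following holds.
\begin{enumerate}
\item If $\pi$ or $\tau$ is of Carayol type, then $\pi'$ and $\pi$ have a common constituent on $U^{d+1}$.
\item Otherwise, $\pi'|_{U^d}$ and $\pi|_{U^d}\otimes\theta$ have a common constituent, for one of the $n$ characters $\theta$ of $U^d$ contained in $\tau$.
\end{enumerate}
\end{corollary}
\begin{proof}
Either condition implies $d(\pi')=d(\pi)$, as in the proof of \eqref{equal}. We apply Theorem \ref{prime} to $\pi$, the contragredient of $\pi'$, and $\tau$.
\end{proof}

\begin{remark}\label{mult}
Assume that $n$ is an odd prime, that $d\geq1$, that $K^{\times}$ acts trivially on $V$, and that exactly one of $\pi_1$ and $\pi_3$ is of Carayol type. Then all the pairs $(a,c)$ are transversal by Lemma \ref{ram}.3. Summing Proposition \ref{lift1} over their orbits, we obtain
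\[
 \dim V^G=\frac{\dim V^{U^d}}{[G:K^{\times}U^d]}.
\]
\end{remark}

\section{Sums of conjugacy classes}\label{Horn}
In this section, we decide when three conjugacy classes in $D$ contain elements with sum zero. If one of the classes is central, this only asks whether two elements are conjugate. For $x\in D\setminus K$, we put
\[
 \delta(x)=\max_{z\in K}v(x-z).
\]

\begin{theorem}\label{horn}
Let $x_1,x_2,x_3\in D\setminus K$ satisfy $\Trd(x_1+x_2+x_3)=0$ and
\[
 \delta_1=\delta(x_1)\leq\delta(x_2)\leq\delta(x_3)=\delta.
\]
Let $\Sigma$ be the set of the sums $x_1'+x_2'+x_3'$ with $x_i'$ conjugate to $x_i$.
\begin{enumerate}
\item Assume that $\delta_1$ is prime to $n$, and that $n$ is odd or $\delta$ is prime to $n$. Then $0\in\Sigma$ if and only if $\Sigma$ meets $\fp^{\delta}$.
\item Assume that $n$ is an odd prime, $n\mid\delta_1$ and $n\nmid\delta$. Then $0\in\Sigma$ if and only if $\Sigma$ meets $\fp^{\delta}$.
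\item Assume that $n$ is an odd prime dividing $\delta_1$ and $\delta$. Then $0\in\Sigma$ if and only if $\Sigma$ meets $\fp^{\delta+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only sufficiency needs a proof. Moving scalars to $x_2$, we may assume that $A=x_1$ and $C=x_3$ have valuations $\delta_1$ and $\delta$. Their leading terms $a$ and $c$ are not central. We put $S=x_1+x_2+x_3$, and we replace the $x_i$ by conjugates freely. If $S\in\fp^i$, its image lies in $\sD_i^0$, because $\Trd(S)=0$. In place of Lemma \ref{shift}, we use the identity
\begin{equation}\label{conj}
 (1+X)x(1+X)^{-1}=x+[X,x](1+X)^{-1}.
\end{equation}
The set $\Sigma$ is compact. So $0\in\Sigma$ as soon as $v(S)$ can be made arbitrarily large. We claim that this is possible in each of the following situations:
\begin{itemize}
\item[(a)] $S\in\fp^{\delta+1}$ and $(a,c)$ is transversal;
\item[(b)] $n$ is odd, $n\mid\delta$, $S\in\fp^{\delta+2}$ and $(A,C)$ is separated.
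\end{itemize}
In (a), let $S\in\fp^i$ with $i>\delta$. By Lemma \ref{dual}.1 and \eqref{conj}, conjugating $A$ and $C$ by suitable elements of $U^{i-\delta_1}$ and $U^{i-\delta}$ moves $S$ into $\fp^{i+1}$. This does not change $(a,c)$. In (b), we first move $S$ into $\fp^{\delta+3}$ by conjugating $C$ by an element of $U^2$, using \eqref{adc}. For $i\geq\delta+3$, we apply Lemma \ref{dual}.2 to the image of $-S$. The elements $X_1,X_3$ lie in $\fp^2$, and $[X_1,A],[X_3,C]\in\fp^{i-1}$. Hence the factors $(1+X)^{-1}$ in \eqref{conj} have no effect modulo $\fp^{i+1}$, and $S$ moves into $\fp^{i+1}$. The pair remains separated. This proves the claim.

We prove 1, starting from $S\in\fp^{\delta}$. If $\delta_1=\delta$, then $v(x_2)=\delta$, and Lemma \ref{trans}.1 leads to (a). Let $\delta_1<\delta$. Conjugating $A$ by $U^{\delta-\delta_1}$, we can change the image of $S$ in $\sD_{\delta}$ by any element of $[a,\sD]\cap\sD_{\delta}$. If $n\nmid\delta$, we apply Lemma \ref{trans}.2, with $y$ the image of $S-C$, and reach (a). If $n\mid\delta$, we obtain $S\in\fp^{\delta+1}$ by Lemma \ref{ram}.2, and then $S\in\fp^{\delta+2}$ by conjugating $C$ by an element of $U^1$. We take $y$ as in Lemma \ref{sep1}, and choose $X_3\in\fp$ and $X_1\in\fp^{\delta-\delta_1+1}\subset\fp^2$ with $[X_3,c]=y=-[X_1,a]$ in $\sD_{\delta+1}$. Conjugating $A$ by $1+X_1$ and $C$ by $1+X_3$ leads to (b).

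In case 2, the pair $(a,c)$ is transversal, $\delta_1<\delta$, and $\sD_{\delta}\subset[a,\sD]$ by \eqref{adc}. Hence conjugating $A$ leads to (a).

In case 3, we obtain $S\in\fp^{\delta+2}$ by conjugating $C$ by an element of $U^1$. If $P(A)\neq P(C)$, we have (b) by Lemma \ref{sep2}. Otherwise, we conjugate $C$ by $1+\Pi$ and $A$ by $1+X_1$, where $X_1\in\fp^{\delta-\delta_1+1}$ satisfies $[X_1,a]+[\Pi,c]=0$. This keeps $S\in\fp^{\delta+2}$, and $P(C)-P(A)$ becomes the image of $\Pi-X_1$ in $\sD_1$. If this image were zero, then $\delta_1=\delta$ and $a+c$ would be central. Since $x_2\equiv-A-C$ modulo $\fp^{\delta+1}$, this would give $\delta(x_2)>\delta$, which is a contradiction. Hence we reach (b).
\end{proof}

\end{document}
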